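\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}

\title{Generalized Hyperfocused Arcs and Odd Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A $k$-arc is called \emph{generalized hyperfocused} if some $k-1$ points off the arc meet all of its secants. Blokhuis, Marino and Mazzocca proved that in $PG(2,p)$, $p$ prime, this forces $k=1,2$ or $4$. We give a one-page proof that uses only unique factorization and differentiation of polynomials. In the last section we note that it also works in characteristic zero, and over any field of characteristic greater than $k/2+1$.
\end{abstract}

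\section{Introduction and preliminaries}

Write $PG(2,\F)$ for the projective plane over a field $\F$, and $PG(2,q)$ when $\F$ has $q$ elements. By a \emph{$k$-arc} we mean $k$ points of which no three are collinear; its \emph{secants} are the lines joining two of them. A $k$-arc $\HH$ is \emph{generalized hyperfocused} if there is a set $\B$ of $k-1$ points, disjoint from $\HH$, that meets every secant. As in \cite{BMM}, we colour $\HH$ \emph{white} and $\B$ \emph{black}.

Suppose $k>1$ and let $W$ be white. The $k-1$ secants through $W$ meet only in $W$, and each contains a black point. So each contains exactly one, and every black point lies on one of them. Since $W$ was arbitrary, \emph{the secants through any black point split $\HH$ into pairs}. In particular $k$ is even.

The sizes $1$, $2$ and $4$ occur in every plane $PG(2,\F)$, the last one for a quadrangle with its diagonal points coloured black. Larger examples exist in characteristic $2$ \cite{CH,GM}. Blokhuis, Marino and Mazzocca \cite{BMM} showed that there are none in $PG(2,p)$, $p$ prime, a result recently used by Deng, Li and Zhang in their proof of the strong cylinder conjecture \cite{DLZ}. The same statement for the real plane answers a question of Erd\H os and Purdy. It was first proved in \cite{ABKPR}, and a very short proof is in \cite{PP}. Other proofs of the real case are listed in \cite{KP}, among them an algebraic one by Pinchasi that we have not seen.

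The only proof for $PG(2,p)$ that we know of is the original one. It first scales the coordinates of the white points so that the black point on each secant is the sum of its two white points. It then applies the classification of dual $3$-nets with a collinear component \cite{BKM} to bound the number of collinear black points, and ends with a case analysis in coordinates and a count.

We keep only the scaling, and prove it afresh as Lemma~\ref{scale}. As in \cite{BMM}, the idea behind it is that of Segre's lemma of tangents \cite{S}. Our proof starts from a congruence that also appears in \cite[Section 3]{DLZ}, where the authors go on to find a relation among $(p-2)$-th powers of linear forms. The new step is Lemma~\ref{power}: once scaled, the white points have vanishing odd power sums in all degrees below $k-1$. To finish, we use a differential version of Castelnuovo's classical device of covering points in general position two at a time by lines. No result from these sources is assumed.

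\bigskip

It remains to fix notation. We identify a non-zero vector $(a_1,a_2,a_3)$ with the linear form $A=a_1X+a_2Y+a_3Z$ in the polynomial ring $\F[X,Y,Z]$, and write $[A]$ for the point it represents. Distinct points thus give non-proportional irreducible polynomials. If a line has coordinate vector $v=(v_1,v_2,v_3)$, then $[A]$ lies on it if and only if $A(v)=0$. The formal derivative $D_v=v_1\partial_X+v_2\partial_Y+v_3\partial_Z$ satisfies
\begin{equation}\label{der}
D_v(A^r)=r\,A(v)\,A^{r-1}\qquad(r\ge1).
\end{equation}

\section{Power sums and the main result}

In the two lemmas, $\F$ is any field and $\HH=\{W_1,\dots,W_{2n}\}$ is a generalized hyperfocused arc in $PG(2,\F)$. The black point on the secant $W_iW_j$ is denoted by $B_{ij}$.

\begin{lemma}\label{scale}
There are linear forms $E_1,\dots,E_{2n}$ such that $W_i=[E_i]$ and $B_{ij}=[E_i+E_j]$ for all $i\ne j$.
\end{lemma}

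\begin{proof}
Start with any forms $E_i$ representing the $W_i$. Choose a form for each of the $2n-1$ black points, and let $G$ be their product. For fixed $i$, the points $B_{ij}$ with $j\neq i$ run through $\B$ once, and modulo $E_i$ the form of $B_{ij}$ is a non-zero scalar multiple of $E_j$. Hence there is a non-zero $c_i\in\F$ with
\begin{equation}\label{cong}
G\equiv c_i\prod_{j\ne i}E_j \pmod{E_i}.
\end{equation}
Now fix $i\ne j$ and let $aE_i+bE_j$ be the form of $B_{ij}$. Write $G=(aE_i+bE_j)\,Q$ and $R=\prod_{l\ne i,j}E_l$. Cancelling $E_j$ from (\ref{cong}), and $E_i$ from the corresponding congruence for $j$, gives
\[
bQ\equiv c_iR \pmod{E_i},\qquad aQ\equiv c_jR \pmod{E_j}.
\]
Evaluate at a coordinate vector $v$ of the line $W_iW_j$, where both $E_i$ and $E_j$ vanish:
\[
ac_i\,R(v)=ab\,Q(v)=bc_j\,R(v).
\]
No third white point is on this line, so $R(v)\neq0$ and $ac_i=bc_j$. Therefore
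$aE_i+bE_j=ac_i\,(E_i/c_i+E_j/c_j)$, and the forms $E_1/c_1,\dots,E_{2n}/c_{2n}$ are as required.
\end{proof}

\begin{lemma}\label{power}
With the $E_i$ as in Lemma~\ref{scale}, for every odd positive integer $m<2n-1$ we have the polynomial identity
\begin{equation}\label{sum}
E_1^m+E_2^m+\dots+E_{2n}^m=0.
\end{equation}
\end{lemma}

\begin{proof}
The secants through a black point $[A]$ split $\HH$ into pairs $\{W_i,W_j\}$. For each pair, $A$ is proportional to $E_i+E_j$, which divides $E_i^m+E_j^m$ because $m$ is odd. So $A$ divides the whole sum. The sum therefore has $2n-1$ pairwise non-proportional linear factors, one for each black point. Its degree is at most $m<2n-1$, so it is zero.
\end{proof}

The theorem of Blokhuis, Marino and Mazzocca follows by differentiating (\ref{sum}).

\begin{theorem}\label{main}
Let $p$ be a prime. A generalized hyperfocused arc in $PG(2,p)$ has $1$, $2$ or $4$ points.
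\end{theorem}

\begin{proof}
Otherwise it has $2n$ points with $n\ge3$. Put $m=2n-3$. A white point lies on $p+1$ lines, of which $2n-1$ are secants, so $m\le p-1$. Thus
\begin{equation}\label{need}
m \text{ is odd},\qquad n\le m<2n-1,\qquad m!\ne0 \text{ in the field}.
\end{equation}
For $s=2,\dots,n$ let $u_s$ be a coordinate vector of the secant $W_{2s-1}W_{2s}$. Apply the $n-1$ derivatives $D_{u_2},\dots,D_{u_n}$ to (\ref{sum}). By (\ref{der}), the result is
\[
m(m-1)\cdots(m-n+2)\sum_{i=1}^{2n}\alpha_i\,E_i^{\,m-n+1}=0,
\qquad\text{where }\ \alpha_i=\prod_{s=2}^{n}E_i(u_s).
\]
The factor in front of the sum is non-zero by (\ref{need}). The chosen secants cover $W_3,\dots,W_{2n}$ and, as $\HH$ is an arc, miss $W_1$ and $W_2$. So $\alpha_i=0$ for $i\ge3$, while $\alpha_1\alpha_2\ne0$, and we are left with
\[
\alpha_1E_1^{\,m-n+1}=-\alpha_2E_2^{\,m-n+1}.
\]
The exponent is positive, so $E_1$ and $E_2$ are proportional. This contradicts $W_1\ne W_2$.
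\end{proof}

\section{Generalizing to other fields}

The order of the plane was used only to find an integer $m$ satisfying (\ref{need}). Taking $m$ as small as possible gives the following.

\begin{theorem}\label{fields}
Let $n\ge3$, and let $\F$ have characteristic $0$ or characteristic greater than $n+1$. Then $PG(2,\F)$ contains no generalized hyperfocused arc of size $2n$.
\end{theorem}

\begin{proof}
Let $m$ be whichever of $n$ and $n+1$ is odd. Since $n+1<2n-1$, it satisfies (\ref{need}), and the proof of Theorem~\ref{main} applies unchanged from that point on.
\end{proof}

For $\F=\mathbb R$ this recovers the answer to the question of Erd\H os and Purdy, and it shows that the answer is the same over $\mathbb C$. In $PG(2,p^h)$ it shows that a generalized hyperfocused arc with more than four points has at least $2p-2$ points. We do not decide whether such arcs exist for $p$ odd and $h>1$. Some condition on the characteristic is needed, as the following known family shows (see \cite{GM}).

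\begin{example} {\bf\small (Translation arcs on a conic)}
Let $\F$ have characteristic $2$ and let $K$ be a finite additive subgroup of $\F$. Take as white points $(1:x:x^2)$ with $x\in K$. The secant with parameters $x\neq y$ passes through $(0:1:x+y)$, so the $|K|-1$ points $(0:1:d)$ with $d\in K\setminus\{0\}$ meet all secants. Lemmas~\ref{scale} and~\ref{power} still hold. For $|K|>4$, however, the factor $m(m-1)\cdots(m-n+2)$ is even, so differentiation gives no information.
\end{example}

\end{document}
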